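\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Bin}{\operatorname{Bin}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\sP}{\mathscr{P}}
\newcommand{\sR}{\mathscr{R}}
\newcommand{\sU}{\mathscr{U}}
\newcommand{\Ainst}{\mathcal{A}_{\mathrm{inst}}}
\newcommand{\Amerge}{\mathcal{A}_{\mathrm{merge}}}
\newcommand{\Abal}{\mathcal{A}_{\mathrm{bal}}}

\title{Optimal Rates for Centralized Selection with Preferences under Bias}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper studies the assignment of candidates to $p$ institutions when the candidates have preferences and the scores of one of two groups are biased. Celis, Kumar, Vishnoi, and Xu proved that proportional quotas at every institution give nearly optimal utility and nearly equal access to top choices, with an error that grows polynomially in $p$. The first result determines the worst-case errors of their algorithm up to absolute constants, for all values of the parameters. If $m$ is the smallest quota and $\delta$ is the difference between the population shares of the groups, the fairness error has order
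\[
\min\Big\{1,\ \frac1{\sqrt m}+\delta\sqrt{\frac{\log p}{m}}+\delta\,\frac{\log p}{m}\Big\}.
\]
The second result is a strategy-proof algorithm whose error is $O(1/\sqrt m)$ for any number of institutions, simultaneously for the top $\ell$ choices for every $\ell$. This rate is optimal among algorithms that respect the ranking within each group. For one prescribed $\ell$, a third algorithm has error $O(1/m)$ up to a logarithmic factor, and the order $1/m$ cannot be improved.
\end{abstract}

\section{Introduction}

In a centralized admission system, $n$ candidates compete for $K$ seats at $p$ institutions. Each candidate receives one score and submits a ranking of the institutions. If the scores of one group understate its true utilities, admitting by score harms that group twice: it receives fewer seats, and the seats it receives are less desirable. The institutions also lose true utility.

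Celis, Kumar, Vishnoi, and Xu~\cite{CKVX} measure these three effects by the representational fairness $\sR$, the preference-based fairness $\sP$, and the utility ratio $\sU$. Each has ideal value $1$. Their algorithm $\Ainst$ divides the seats of every institution between the groups in proportion to their sizes. Let $\eta$ be the population share of the smaller group, $k$ the smallest capacity, and $m=\eta k$ the smallest quota. Their main theorem \cite[Theorem 4.2]{CKVX}, with the best admissible values $\eta_1=\eta$, $\eta_2=K/n$, $\eta_3=k/K$ of its parameters, states that for i.i.d.\ utilities and preferences
\begin{equation}\label{eq:old}
\sR(\Ainst)=1,\qquad
\sU(\Ainst)\ge 1-O\Big(\sqrt{\frac{\log n}{K}}\Big),\qquad
\sP(\Ainst)\ge 1-O\Big(\frac{p\sqrt{K\log K}}{m}\Big).
\end{equation}
Even with equal groups and equal capacities, the last error is small only if each institution has far more than $p^3\log p$ seats. The admissions experiment in \cite{CKVX} has $p=33$, so $p^3$ already exceeds $35{,}000$.

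\paragraph{Our contributions.}
We ask how large these errors really are, and whether other algorithms can make them smaller.

Our first result replaces both error terms in \eqref{eq:old} by their exact worst-case orders (Theorem~\ref{thm:inst}). For fixed unequal population shares, $\Ainst$ is asymptotically fair for all preference distributions if and only if $k/\log p\to\infty$. For equal shares the condition is $k\to\infty$, and $p$ plays no role.

Our second result removes the dependence on $p$ for all shares, by merging the rankings of the two groups instead of dividing the seats (Theorem~\ref{thm:merge}). The error is $O(1/\sqrt m)$ for every top-$\ell$ version of $\sP$, and we prove a matching lower bound for all group-wise stable algorithms.

Our third result concerns a single fairness metric, such as $\sP$ itself, and does not require strategy-proofness. The error then drops to $O(\min\{p,\log K\}/m)$, against a lower bound of $\Omega(1/m)$ (Theorem~\ref{thm:bal}).

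\section{Other Related Work}

\paragraph{Selection under bias.}
The multiplicative model of bias is due to Kleinberg and Raghavan~\cite{KR}, who consider one institution. Celis, Mehrotra, and Vishnoi~\cite{CMV} recover the true utility of a ranking by making every prefix proportional. Our merged order is a ranking of this kind; what is new is its guarantee for heterogeneous preferences. Kumar and Vishnoi~\cite{KV} extend the model of \cite{CKVX} to two institutions with correlated evaluations and compute representation in the large-market limit. We know of no earlier improvement of \eqref{eq:old}.

\paragraph{Serial dictatorship in large markets.}
We use the eating process of Bogomolnaia and Moulin~\cite{BM}. Che and Kojima~\cite{CK} show that it is asymptotically equivalent to random serial dictatorship when the set of institutions is fixed. Its closing times act as market-clearing prices; see \cite{AL,Ng} for this viewpoint, from which the monotonicity argument in Lemma~\ref{lem:eat} comes. Closest to our analysis is the work of Vijaykumar~\cite{Vi}, who proves that the cutoffs of random serial dictatorship concentrate when the number of students is much larger than $p\log p$, and that this condition is sharp. We need relative errors for the number of candidates who obtain a top choice. This number can be a vanishing fraction of $K$, and it concentrates without any condition on $p$.

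\paragraph{Exponential embeddings.}
Running a discrete process on independent exponential clocks is a classical device for urns~\cite{AK} and a case of the random time change of Markov chains \cite[Chapter 6]{EK}. We use it to obtain an exact identity between serial dictatorship and the eating process.

\section{Model}

We use the model of \cite{CKVX}.

\paragraph{Candidates and institutions.}
There are $p\ge2$ institutions with positive capacities $k_1,\dots,k_p$, whose sum is $K\le n$. An assignment fills all $K$ seats. The candidates form two nonempty groups $G_1,G_2$ of sizes $n_1,n_2$. Put
\[
\gamma_j=\frac{n_j}n,\quad K_j=\gamma_jK,\quad
\eta=\min_j\gamma_j,\quad \delta=|\gamma_1-\gamma_2|,\quad
k=\min_ik_i,\quad m=\eta k .
\]
We assume that the quotas $\gamma_jk_i$ are integers, as the definition of $\Ainst$ requires. The guarantees for our other two algorithms need only that $K_1,K_2$ are integers.

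\paragraph{Utilities, bias, and preferences.}
True utilities are i.i.d.\ from a distribution $\cD$ on $[0,\infty)$. Independently, preference lists are i.i.d.\ from a distribution $\cL$ on the orderings of $[p]$. Everyone prefers any seat to none. The observed utility is the true utility in one group, and $\beta$ times the true utility in the other, for an unknown $\beta\in(0,1]$. Each group is ranked by observed utility, with ties broken by a uniformly random order of all candidates. An assignment is \emph{group-wise stable} if nobody prefers the seat of a lower-ranked member of her own group to her own outcome.

\paragraph{Utility and fairness metrics.}
The utility ratio $\sU$ is the expectation of the total true utility of the selected candidates divided by the sum of the $K$ largest true utilities. We read $0/0$ as $1$. Let
\[
d(x,y)=1-\frac{\min\{x,y\}}{\max\{x,y\}} .
\]
Let $F_j^{(\ell)}$ be the number of members of $G_j$ who obtain one of their top $\ell$ choices, and set
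\[
\sP^{(\ell)}=1-\E\, d\big(F_1^{(\ell)}/\gamma_1,\ F_2^{(\ell)}/\gamma_2\big),
\qquad \sP=\sP^{(1)},\qquad \sR=\sP^{(p)} .
\]
On $(0,\infty)$ we have $d(x,y)=1-e^{-|\log(x/y)|}$, so $d$ is a scale-invariant metric bounded by $|\log(x/y)|$. Logarithms are natural. The constants $c,C>0$ and those in $O(\cdot)$ and $\Omega(\cdot)$ are absolute.

\section{Theoretical Results}

\paragraph{Exact performance of institution-wise constraints.}
Define
\[
\varepsilon_U=\sqrt{\eta\Big(\frac1K-\frac1n\Big)},\qquad
\varepsilon_P=\min\Big\{1,\ \frac1{\sqrt m}+\delta\sqrt{\frac{\log p}{m}}+\delta\,\frac{\log p}{m}\Big\}.
\]

\begin{theorem}\label{thm:inst}
For all $\cD,\cL,\beta$ and all $\ell\in[p]$,
\[
\sR(\Ainst)=1,\qquad \sU(\Ainst)\ge1-\varepsilon_U,\qquad \sP^{(\ell)}(\Ainst)\ge1-O(\varepsilon_P).
\]
Both errors have the optimal order, for all group sizes, all $p\ge2$, and all $k$:
\begin{enumerate}
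\item[(a)] For any capacities there is a $\cD$ for which every algorithm with $\sR=1$ has $\sU\le1-\Omega(\varepsilon_U)$.
\item[(b)] For $k_1=\dots=k_p=k$ there is an $\cL$ for which $\sP(\Ainst)\le1-\Omega(\varepsilon_P)$.
\end{enumerate}
\end{theorem}

Thus the worst-case fairness of $\Ainst$ tends to $1$ exactly when $m\to\infty$ and $\delta\log p=o(m)$. With equal groups and equal capacities, the error $p^2\sqrt{(\log K)/K}$ in \eqref{eq:old} becomes $\sqrt{p/K}$.

\paragraph{Removing the dependence on the number of institutions.}
By part (b), a bound free of $p$ requires a different algorithm. The algorithm $\Amerge$ lets the candidates choose seats in the order of their percentiles within their own groups.

\begin{theorem}\label{thm:merge}
The algorithm $\Amerge$ is group-wise stable, strategy-proof, and Pareto efficient for the candidates. For all $\cD,\cL,\beta$ and all $\ell\in[p]$,
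\[
\sR(\Amerge)=1,\qquad \sU(\Amerge)\ge1-\varepsilon_U,\qquad \sP^{(\ell)}(\Amerge)\ge1-O(1/\sqrt m).
\]
Conversely, for all $\eta$, $k$, and $p\ge4$, there is an instance on which every group-wise stable algorithm has $\min_{\ell\le4}\sP^{(\ell)}\le1-\Omega(1/\sqrt m)$.
\end{theorem}

\paragraph{A faster rate for one metric.}
The last lower bound uses several values of $\ell$. This is necessary, because a single metric can be balanced almost quadratically better.

\begin{theorem}\label{thm:bal}
Fix $\ell\in[p]$. The polynomial-time algorithm $\Abal$ is group-wise stable and Pareto efficient for the candidates. For all $\cD,\cL,\beta$,
\[
\sR(\Abal)=1,\qquad \sU(\Abal)\ge1-\varepsilon_U,\qquad
\sP^{(\ell)}(\Abal)\ge1-O\Big(\frac{\min\{p,\log K\}}{m}\Big).
\]
Conversely, for all $\eta$, $k$, and $p\ge2$, there is an instance on which every group-wise stable algorithm with $\sR=1$ has $\sP\le1-\Omega(1/m)$.
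\end{theorem}

The lower bounds for general algorithms hold even if the algorithm is randomized and knows $\cD$, $\cL$, and $\beta$.

\paragraph{Outline of the proofs.}
The proof of \eqref{eq:old} uses the fact that changing one list can change about $p$ assignments. We work with relative errors instead. If candidates arrive at Poisson times, the institutions fill exactly as in the eating process with \emph{independent} gamma-distributed supplies (Lemma~\ref{lem:gamma}). On a logarithmic scale the eating process is $1$-Lipschitz in its supplies (Lemma~\ref{lem:eat}). Hence the count for each group has relative fluctuations $O(1/\sqrt m)$, whatever $p$ is. The terms with $\log p$ are a systematic effect: the smaller group has noisier supplies, so the first of its many quotas to fill does so earlier.

Theorem~\ref{thm:merge} avoids this effect because both groups face the same open institutions. Theorem~\ref{thm:bal} follows from a discrete intermediate value argument.

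\section{Pseudocode for the Algorithms}

\emph{Serial dictatorship} processes candidates in a given order and gives each her favorite institution with a vacant seat. All three algorithms first select the top $K_j$ members of each $G_j$. They then proceed as follows.

\paragraph{Institution-wise algorithm $\Ainst$ \cite{CKVX}.}
For $j=1,2$, run serial dictatorship on the selected members of $G_j$, in rank order, with capacities $\gamma_jk_1,\dots,\gamma_jk_p$.

\paragraph{Merging algorithm $\Amerge$.}
Give the $r$-th member of $G_j$ the key $r/\gamma_j$. Run serial dictatorship with the full capacities in increasing order of keys, breaking ties by a fixed rule.

\paragraph{Balancing algorithm $\Abal$.}
Label the groups so that $n_1\le n_2$. For $0\le s\le K_1$, let the order $o_s$ list the top $s$ members of $G_1$, then the selected members of $G_2$, then the other selected members of $G_1$, each block in rank order. Run serial dictatorship with the full capacities on every $o_s$. Return an outcome that minimizes $d(F^{(\ell)}_1/\gamma_1,F^{(\ell)}_2/\gamma_2)$.

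\medskip
All these orders respect the ranking within each group, so the outcomes are group-wise stable. A serial dictatorship is Pareto efficient, and it is strategy-proof if its order does not depend on the reported lists; see, e.g., \cite{Sv}. This gives the qualitative claims in Theorems~\ref{thm:merge} and~\ref{thm:bal}.

\section{Proofs}

The bias does not change the ranking within a group. We may therefore label the groups so that $\gamma_1=\eta$, whichever of them is disadvantaged. Put $m_j=\gamma_jk$, so $m_1=m$. Since $m_2-m$ is an integer and $\delta=(m_2-m)/(m_2+m)$,
\begin{equation}\label{eq:delta}
\delta=0\quad\text{or}\quad\delta\ge 1/(3m).
\end{equation}

\paragraph{Preliminary concentration bounds.}
The \emph{compensator} of a sum of adapted indicators is the sum of their conditional probabilities given the past. For a counting process in continuous time it is the integral of the intensity. The following bound is standard.

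\begin{lemma}\label{lem:count}
Let $N$ be the final value of a bounded counting process and $A$ the final value of its compensator. For $0<x\le1$ and $y>0$,
\[
\Pr\big[\,|N-A|>xA+y\,\big]\le2e^{-xy}.
\]
\end{lemma}
\begin{proof}
The process $\exp(\theta N_t-(e^\theta-1)A_t)$ is a nonnegative supermartingale. Take $\theta=\pm x$, use $e^\theta-1\le\theta+\theta^2$, and apply Markov's inequality.
\end{proof}

We also use Bobkov's Poincar\'e inequality for log-concave laws on the line, in its tensorized form.

\begin{fact}[\cite{Bo}]\label{fact:poincare}
Let $Y_1,\dots,Y_p$ be independent real random variables with log-concave densities. If $g$ is $1$-Lipschitz for the Euclidean norm, then $\Var g(Y)\le12\max_i\Var Y_i$.
\end{fact}

For an integer $b\ge1$, let $\Gamma_b$ be a sum of $b$ independent exponential variables of mean $1$. Let $\Phi$ be the standard normal distribution function. Let $\psi$ be the inverse of the map $y\mapsto\operatorname{sgn}(y)\sqrt{2(e^y-1-y)}$, which is a smooth increasing diffeomorphism of $\mathbb R$. This change of variable is familiar from the asymptotics of the incomplete gamma function~\cite{Te}.

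\begin{lemma}\label{lem:quantile}
There is an absolute constant $L$ such that, for all $b$ and $z$, the $\Phi(z)$-quantile of $\Gamma_b/b$ equals $e^{\psi(v)}$ for some $v$ with $|v-z/\sqrt b|\le L/b$. Moreover, $\psi'(v)\le C(1+|v|)$ for all $v$, and $\psi'(v)\ge\max\{1,|v|\}$ for $v<0$.
\end{lemma}
\begin{proof}
Write $y=\psi(v)$. For $v\ne0$,
\[
\psi'(v)=\frac{v}{e^y-1},\qquad (\log\psi')'(v)=\frac1v-\frac{ve^y}{(e^y-1)^2}.
\]
We have $e^y\sim v^2/2$ as $v\to\infty$ and $y\sim-v^2/2$ as $v\to-\infty$. So $\psi'(v)/(1+|v|)$ is bounded. Also, the continuous function $(\log\psi')'$ tends to $0$ at both ends, so its absolute value is at most some $L$. For $v<0$, put $a=1-e^y\in(0,1)$. Then $v^2=2(-a-\log(1-a))\ge a^2$, and $\psi'(v)=|v|/a\ge\max\{1,|v|\}$.

The variable $\psi^{-1}(\log(\Gamma_b/b))$ has density proportional to $e^{-bv^2/2}\psi'(v)$. Its likelihood ratio is nonincreasing with respect to the normal law $N(L/b,1/b)$, and nondecreasing with respect to $N(-L/b,1/b)$. Its quantiles therefore lie between the quantiles of these two laws.
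\end{proof}

\subsection{Properties of serial dictatorship with random preferences}

Fix $\ell$, call a candidate \emph{satisfied} if she obtains one of her top $\ell$ choices, and write $F_j=F_j^{(\ell)}$. For a set $S$ of open institutions and $\sigma\sim\cL$, define
\[
r_i(S)=\Pr[\,i\text{ is the favorite of }\sigma\text{ in }S\,],\qquad
Q(S)=\Pr[\,S\text{ contains a top-$\ell$ choice of }\sigma\,].
\]
Here $r_i(S)=0$ for $i\notin S$. As $S$ shrinks, $Q(S)$ cannot increase, and $r_i(S)$ cannot decrease while $i\in S$.

The \emph{eating process} with supplies $x\in(0,\infty)^p$ starts from $S(0)=[p]$. Institution $i$ is consumed at rate $r_i(S(t))$. It leaves $S(t)$ at the time $T_i(x)$ when its total consumption reaches $x_i$. Put
\[
f(x)=\int_0^\infty Q(S(t))\,dt=\E_\sigma\max\{T_i(x): i\text{ is a top-$\ell$ choice of }\sigma\}.
\]

\begin{lemma}\label{lem:eat}
For $a>0$ we have $f(ax)=af(x)$. For all $x,x'$,
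\[
|\log f(x)-\log f(x')|\le\max_i|\log x_i-\log x'_i|.
\]
\end{lemma}
\begin{proof}
Scaling all supplies scales time, which gives the first claim. For $t\in(0,\infty)^p$ let
\[
D_i(t)=\E_\sigma\big(t_i-\max\{t_h:\sigma\text{ prefers }h\text{ to }i\}\big)_+ ,
\]
where an empty maximum is $0$. A list consumes $i$ exactly when $i$ is open and everything it prefers is closed. Hence $D_i(T(x))=x_i$.

Let $a=\max_hT_h(x)/T_h(x')$, attained at $i$. Then $T(x)\le aT(x')$, with equality in coordinate $i$. Since $D_i$ is nonincreasing in the other coordinates, $x_i\ge D_i(aT(x'))=ax_i'$. Therefore $f(x)/f(x')\le a\le\max_h x_h/x_h'$. Exchanging $x$ and $x'$ finishes the proof.
\end{proof}

\begin{lemma}\label{lem:gamma}
Run serial dictatorship with capacities $b_1,\dots,b_p\ge b\ge 1$ on $\sum_ib_i$ candidates with i.i.d.\ lists. Let $F$ be the number of satisfied candidates. Then $F$ can be coupled with a vector $X$ of independent variables $X_i\sim\Gamma_{b_i}$ so that
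\[
\E\,d(F,f(X))\le C/\sqrt b .
\]
Moreover, $\Var\log f(X)\le24/b$.
\end{lemma}
\begin{proof}
Let the candidates arrive at the points of an independent Poisson process of rate $1$. This does not change the assignment. Let $S(t)$ be the set of open institutions, and put $X_i=\int_0^\infty r_i(S(t))\,dt$.

The vector of occupancies is a Markov chain whose $i$-th coordinate increases by one at rate $r_i(S(t))$. The same chain can be built from independent rate-one Poisson processes $\Pi_1,\dots,\Pi_p$, by letting the occupancy of $i$ at time $t$ be $\Pi_i(\int_0^tr_i(S(u))\,du)$. In this construction $X_i$ is the $b_i$-th point of $\Pi_i$, and $i$ closes when its integral reaches $X_i$. So the $X_i$ are independent with the stated laws, and $S(\cdot)$ is the eating process with supplies $X$. Both $X$ and $S(\cdot)$ are functions of the path of the chain, so these conclusions also hold in the original construction.

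Satisfied candidates arrive with intensity $Q(S(t-))$, so the compensator of $F$ is $A=f(X)$. Also $F\ge b$, since the first $b$ candidates obtain their first choices. By Lemma~\ref{lem:count}, except with probability $2e^{-x^2b}$,
\[
|F-A|\le x(A+b)\le2x\max\{F,A\}.
\]
Thus $\Pr[d(F,A)>2x]\le2e^{-x^2b}$, and integration gives the first bound.

The variable $\log X_i$ has a log-concave density, proportional to $\exp(b_iy-e^y)$. Its variance is $\sum_{r\ge0}(b_i+r)^{-2}\le2/b$. By Lemma~\ref{lem:eat}, $\log f(X)$ is a $1$-Lipschitz function of these variables for the maximum norm, and hence for the Euclidean norm. Fact~\ref{fact:poincare} gives the second bound.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:inst}}

\subsubsection{Step 1: Bounding $\sR$ and $\sU$}\label{sec:RU}

This step depends only on the selected set, so it applies to all three algorithms. Since $K_j/\gamma_j=K$ for both groups, $\sR=1$.

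Condition on the sorted true utilities $v_1\ge\dots\ge v_n$. The group labels along this order form a uniformly random arrangement. The candidate in position $r$ is rejected when at least $K_j$ members of her group $G_j$ precede her. Let $a_r$ be the probability of this event. Exchanging the labels in positions $r$ and $r+1$ shows that $a_r\le a_{r+1}$.

Let $H$ be the number of members of $G_1$ in the first $K$ positions. Exactly $|H-K_1|$ of these $K$ candidates are rejected. By Chebyshev's sum inequality, the expected loss of utility is at most
\[
\sum_{r\le K}a_rv_r\le\frac1K\sum_{r\le K}a_r\sum_{r\le K}v_r=\frac{\E|H-K_1|}{K}\sum_{r\le K}v_r .
\]
The variable $H$ is hypergeometric with mean $K_1$. As $1-\eta\le(n-1)/n$,
\[
\Var H=K\eta(1-\eta)\frac{n-K}{n-1}\le K^2\varepsilon_U^2 .
\]
Hence $\sU\ge1-\varepsilon_U$.

\subsubsection{Step 2: Bounding $\sP^{(\ell)}$}

Apply Lemma~\ref{lem:gamma} independently to the two groups. We obtain vectors $X^{(j)}$ with $X_i^{(j)}\sim\Gamma_{\gamma_jk_i}$. Put $f_j=f(X^{(j)}/\gamma_j)$. The triangle inequality for $d$ gives
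\begin{equation}\label{eq:reduce}
\big|1-\sP^{(\ell)}(\Ainst)-\E\,d(f_1,f_2)\big|\le C/\sqrt m .
\end{equation}
The variance bound gives
\[
\E\,d(f_1,f_2)\le\E|\log f_1-\log f_2|\le2\sqrt{24/m}+|\E\log f_1-\E\log f_2| .
\]
If $\delta=0$, the last term is zero. Otherwise we may estimate it under any coupling of $X^{(1)}$ and $X^{(2)}$.

Take independent standard normal variables $Z_1,\dots,Z_p$, and place both $X_i^{(1)}$ and $X_i^{(2)}$ at their $\Phi(Z_i)$-quantiles. Put $w=\max_i|Z_i|/\sqrt m$. Note that $1-\sqrt{\gamma_1/\gamma_2}\le2\delta$. By Lemma~\ref{lem:quantile}, $X_i^{(j)}/\gamma_j=k_ie^{\psi(v_{ij})}$, where
\[
|v_{ij}|\le w+L,\qquad |v_{i1}-v_{i2}|\le2\delta w+2L/m .
\]
Lemma~\ref{lem:eat}, the upper bound on $\psi'$, and \eqref{eq:delta} now give
\[
|\log f_1-\log f_2|\le C(1+w)(\delta w+1/m)=O\big(1/m+\delta w+\delta w^2\big).
\]
Since $\E w^2=O((\log p)/m)$, we obtain $1-\sP^{(\ell)}(\Ainst)=O(\varepsilon_P)$.

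\subsubsection{Step 3: Optimality of the bound on $\sU$}

We may assume $K<n$. Let each utility be $1$ with probability $K/n$ and $0$ otherwise. Write the number of ones in $G_j$ as $K_j+\xi_j$. An algorithm with $\sR=1$ selects $K_j$ members of $G_j$ almost surely. If $\xi_1>0>\xi_2$, it obtains utility at most $K+\xi_2$, while the optimum is $K+\min\{0,\xi_1+\xi_2\}$. Its relative loss is then at least $\min\{\xi_1,-\xi_2\}/K$.

The $\xi_j$ are independent centered binomial variables, with variances $s_j^2=K_j(n_j-K_j)/n_j\ge1/2$. Their fourth moments are at most $s_j^2+3s_j^4\le5s_j^4$. H\"older's inequality gives $\E(\xi_j)_+=\E(\xi_j)_-\ge s_j/(2\sqrt5)$. By the Paley--Zygmund inequality, each of the events $\pm\xi_j\ge s_j/(4\sqrt5)$ has probability at least $1/80$. Since $s_2\ge s_1=K\varepsilon_U$, part (a) follows.

\subsubsection{Step 4: Optimality of the bound on $\sP$}

Now $\ell=1$ and all capacities equal $k$. Put $\lambda=(\log p)/m$ and $\Delta=\delta(\sqrt\lambda+\lambda)$.

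\paragraph{The term $1/\sqrt m$.}
Let the list be $(2,1,3,\dots,p)$ with probability $1/4$ and $(1,2,3,\dots,p)$ otherwise. The top $2m_j$ members of $G_j$ fill its quotas at institutions $1$ and $2$. Hence $F_j=2m_j-|B_j-m_j|$, with independent $B_j\sim\Bin(2m_j,1/4)$. Since $F_j/m_j\le2$,
\[
1-\sP(\Ainst)\ge\frac12\,\E\Big|\frac{F_1}{m}-\frac{F_2}{m_2}\Big|\ge\frac1{2m}\inf_{a\in\mathbb R}\E|F_1-a|\ge\frac c{\sqrt m}.
\]
The last step holds because $F_1$ is integer-valued, is nonconstant for every $m$, and has atoms of size $O(1/\sqrt m)$.

This proves (b) unless
\begin{equation}\label{eq:large}
\min\{1,\Delta\}\ge M/\sqrt m ,
\end{equation}
where $M$ is a large absolute constant. Assume \eqref{eq:large} from now on. Considering $\lambda\le1$ and $\lambda>1$ separately, and using \eqref{eq:delta}, we get
\begin{equation}\label{eq:conseq}
\log p\ge M^2/4,\qquad \delta\sqrt\lambda\ge\sqrt{M/6}\,/m .
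\end{equation}
Put $\kappa=\min\{1,\Delta\}/80$. It suffices to find $\cL$ with $1-\sP(\Ainst)=\Omega(\kappa)$.

\paragraph{Comparing lower tails.}
Put $N=p-2$, $x=X^{(1)}/m$, and $x'=X^{(2)}/m_2$. Then $d(f_1,f_2)=d(f(x),f(x'))$. Define $\theta>0$ by
\[
N\theta\,\Pr[x_i'\le\theta]=100 .
\]
The median of a gamma variable is below its mean and $N$ is large, so $\theta<1$. We claim that
\begin{equation}\label{eq:tails}
N\,\E(\theta-x_i')_+\le\frac{200}{\sqrt m},\qquad N\Pr[x_i\le(1-\kappa)\theta]\ge\frac{100}\theta .
\end{equation}

Given $x_i'\le\theta$, the ratio $x_i'/\theta$ has density proportional to $u^{m_2-1}e^{-m_2\theta u}$ on $[0,1]$. This law is stochastically larger than the corresponding law for $\theta=1$. So the first quantity in \eqref{eq:tails} is at most $100\,\E[1-x_i'\mid x_i'\le1]\le200/\sqrt{m_2}$.

For the second claim, write $\Pr[x_i'\le\theta]=\Phi(-z)$. The Chernoff bound gives $\Phi(-z)\le(\theta e^{1-\theta})^{m_2}\le e\theta$, so $\Phi(-z)^2\le100e/N$. As $p$ is large, $z\ge\frac12\sqrt{\log p}$. Put $w=z/\sqrt m\ge\sqrt\lambda/2$. By \eqref{eq:conseq}, $L/m\le\delta w/8$ when $M$ is large. Also $\sqrt{m/m_2}\le1-\delta/2$. By Lemma~\ref{lem:quantile}, the $\Phi(-z)$-quantiles of $x_i$ and $x_i'$ are $e^{\psi(v)}$ and $e^{\psi(v')}=\theta$, where
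\[
v\le-w+\delta w/8,\qquad v'\ge-w+3\delta w/8 .
\]
The lower bound on $\psi'$ gives
\[
\psi(v')-\psi(v)\ge\frac{\delta w}4\max\Big\{1,\frac w2\Big\}\ge\frac\Delta{40}.
\]
Hence $e^{\psi(v)}\le(1-\kappa)\theta$, which proves \eqref{eq:tails}.

\paragraph{The preference distribution.}
Name the institutions $0,1,\dots,N,*$. Put $\omega=1/(1+N\theta)\le1/100$, so that $\omega N\theta=1-\omega$. With probability $\omega/(1+\omega)$, the list begins with $*$. Otherwise it begins with $0,i,*$, where $i$ is uniform in $[N]$. The rest of each list is arbitrary.

Consider the eating process with supplies $y$ such that $\omega y_0<y_*$. Institution $0$ closes first, at time $(1+\omega)y_0$. As long as $*$ is open, its consumption at time $(1+\omega)(y_0+Ns)$, for $s\ge0$, is
\[
H_y(s)=\omega y_0+\omega Ns+\sum_{i=1}^N(s-y_i)_+ .
\]
Let $s(y)$ solve $H_y(s)=y_*$. The only first choices are $0$ and $*$, so
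\begin{equation}\label{eq:fy}
f(y)=(1+\omega)y_0+\omega Ns(y).
\end{equation}

Put $\xi=10^4/\sqrt m$. By \eqref{eq:large} we may assume $\kappa\ge56\xi$. By \eqref{eq:tails} and the inequalities of Markov and Chebyshev, the following hold together with probability at least $1/2$:
\begin{itemize}
\item each of $x_0,x_*,x_0',x_*'$ is within $\xi$ of $1$;
\item $\sum_{i=1}^N(\theta-x_i')_+\le\xi$;
\item at least $2/\theta$ indices $i\in[N]$ have $x_i\le(1-\kappa)\theta$.
\end{itemize}
On this event, \eqref{eq:fy} applies to both $x$ and $x'$.

For the larger group, $H_{x'}(\theta)\le1+2\xi\le x_*'+3\xi$. The slope of $H_{x'}$ is at least $\omega N$, so $\omega Ns(x')\ge1-\omega-3\xi$. Thus $f(x')\ge2-5\xi$. For the smaller group,
\[
H_x\big((1-\kappa/2)\theta\big)\ge\omega(1-\xi)+(1-\omega)(1-\kappa/2)+\kappa\ge1+\kappa/2-\xi\ge x_* .
\]
Thus $s(x)\le(1-\kappa/2)\theta$ and $f(x)\le2+2\xi-\kappa/4$.

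It follows that $d(f_1,f_2)\ge(\kappa/4-7\xi)/2\ge\kappa/16$ on this event. By \eqref{eq:reduce} and \eqref{eq:large}, for large $M$,
\[
1-\sP(\Ainst)\ge\kappa/32-C/\sqrt m\ge\kappa/64 .
\]
This completes the proof of Theorem~\ref{thm:inst}. \qed

\subsection{Proof of Theorem~\ref{thm:merge}}

Section~\ref{sec:RU} gives the bounds on $\sR$ and $\sU$. The following notation applies to serial dictatorship with the full capacities, in any order that does not depend on the lists. Let $S_t$ be the set of institutions open to the $t$-th candidate, and put $Q_t=Q(S_t)$. Then $Q_t$ is nonincreasing and equals $1$ for $t\le k$. The compensator $A_j$ of $F_j$ is the sum of $Q_t$ over the positions held by $G_j$. Put
\[
Z=\frac{F_1}{\gamma_1}-\frac{F_2}{\gamma_2},\qquad W=\max_j\frac{F_j}{\gamma_j}\ \ge F_1+F_2\ge k .
\]
Then $d(F_1/\gamma_1,F_2/\gamma_2)=|Z|/W$.

\subsubsection{Step 1: Bounding $\sP^{(\ell)}$}

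Suppose that a prefix of the merged order contains $t_j$ members of $G_j$. Then $t_1/\gamma_1\le(t_2+1)/\gamma_2$, and the same holds with the groups exchanged. So $|t_1/\gamma_1-t_2/\gamma_2|\le1/\eta$. Since $Q_t$ is nonincreasing with values in $[0,1]$, summation by parts gives
\[
|A_1/\gamma_1-A_2/\gamma_2|\le1/\eta .
\]
Let $0<x\le1/2$. By Lemma~\ref{lem:count}, except with probability $4e^{-x^2m}$, both groups satisfy $|F_j-A_j|\le x(A_j+m)$. In that case $A_j\le2F_j+m$, and so
\[
|F_j-A_j|\le2x(F_j+m)\le4x\gamma_jW .
\]
Hence $\Pr[\,|Z|/W>1/m+8x\,]\le4e^{-x^2m}$. Since $|Z|/W\le1$, integration gives $1-\sP^{(\ell)}=O(1/\sqrt m)$.

\subsubsection{Step 2: The lower bound}

Give institution $3$ capacity $10k$ and every other institution capacity $k$. Use two equally likely lists:
\[
\text{type I: }(1,3,2,4,5,\dots,p),\qquad \text{type II: }(2,3,4,1,5,\dots,p).
\]
Let $\cE$ be the event that, in each $G_j$, both types occur at least $3m_j$ times among the top $8m_j$ members. By Chebyshev's inequality, a group fails this condition with probability at most $2m_j/(m_j+1)^2\le1/2$. So $\Pr[\cE]\ge1/4$. Let $B_j\sim\Bin(m_j,1/2)$ count the members of $G_j$ of type II with rank in $(12m_j,13m_j]$. Then $B_1$, $B_2$, and $\cE$ are independent.

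Take any group-wise stable assignment and put $\zeta=\max_{\ell\le4}d(F_1^{(\ell)}/m_1,F_2^{(\ell)}/m_2)$. We claim that on $\cE$,
\begin{equation}\label{eq:claim}
|B_1/m_1-B_2/m_2|\le73\zeta .
\end{equation}
We may assume $\zeta\le1/10$. Let $F^{(\ell)}=F_1^{(\ell)}+F_2^{(\ell)}$. The number $F^{(\ell)}/k$ is a weighted mean of the two numbers $F_j^{(\ell)}/m_j$. Hence, for $\ell\le4$,
\begin{equation}\label{eq:mean}
(1-\zeta)\,F^{(\ell)}/k\le F_j^{(\ell)}/m_j\le(1-\zeta)^{-1}F^{(\ell)}/k .
\end{equation}

First, $F^{(1)}\le2k$, so $F_j^{(1)}<3m_j$. Among the top $8m_j$ members of $G_j$, someone of each type therefore misses her first choice. By stability, no member of $G_j$ of rank greater than $8m_j$ is at institution $1$ or $2$.

Second, $F^{(2)}\ge10k$, so $F_j^{(2)}\ge9m_j$. The last member of $G_j$ at institution $3$ therefore has a rank $a_j>8m_j$. By stability, all members up to rank $a_j$ obtain a top-two choice. No later member is at institution $1$, $2$, or $3$. Thus $F_j^{(2)}=a_j$ and $F^{(2)}=12k$.

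Third, $F^{(4)}=13k$. By stability, the members of $G_j$ at institutions $1,\dots,4$ are its top $b_j=F_j^{(4)}$ members. Those with rank in $(a_j,b_j]$ are at institution $4$, so
\[
F_j^{(3)}=a_j+\#\{\text{members of $G_j$ of type II with rank in }(a_j,b_j]\}.
\]
This expression is $1$-Lipschitz in each of $a_j$ and $b_j$. By \eqref{eq:mean}, $|a_j/m_j-12|\le14\zeta$ and $|b_j/m_j-13|\le15\zeta$. Hence $|F_j^{(3)}/m_j-12-B_j/m_j|\le29\zeta$. The two numbers $F_j^{(3)}/m_j$ are at most $15$, so they differ by at most $15\zeta$. This proves \eqref{eq:claim}.

By independence and Jensen's inequality,
\[
\sum_{\ell\le4}\big(1-\sP^{(\ell)}\big)\ge\E\zeta\ge\frac1{4\cdot73}\,\E\Big|\frac{B_1}{m}-\frac12\Big|\ge\frac c{\sqrt m}.
\]
This completes the proof of Theorem~\ref{thm:merge}. \qed

\subsection{Proof of Theorem~\ref{thm:bal}}

Again Section~\ref{sec:RU} gives the bounds on $\sR$ and $\sU$. Write $Z_s,W_s$ for the values of $Z,W$ under the order $o_s$. Either $Z_0>0$, or $Z_{K_1}<0$, or $Z_{s-1}\le0\le Z_s$ for some $s$. Therefore
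\begin{equation}\label{eq:ivt}
\min_s\frac{|Z_s|}{W_s}\le\frac{(Z_0)_+}{W_0}+\frac{(-Z_{K_1})_+}{W_{K_1}}+\max_{s\ge1}\frac{|Z_s-Z_{s-1}|}{W_s}.
\end{equation}
The left side is at most $1$, and its expectation is $1-\sP^{(\ell)}(\Abal)$.

\subsubsection{Step 1: The extreme orders}

Suppose that all selected members of $G_j$ precede those of the other group $G_{j'}$. For either group put $\phi_g=F_g/K_g$ and $\alpha_g=A_g/K_g$, and let $h=k/(8K)$. Every $Q_t$ in the first block is at least $\alpha_{j'}$, and a fraction at least $k/K$ of them equal $1$. So
\[
1-\alpha_j\le(1-8h)(1-\alpha_{j'}).
\]
Let $0<x\le1/8$. Apply Lemma~\ref{lem:count} to the satisfied members of $G_g$ with parameters $(x,hK_g)$, and to its selected but unsatisfied members with parameters $(h,xK_g)$. Except with probability $8e^{-xm/8}$, both groups satisfy
\[
|\phi_g-\alpha_g|\le\min\{x\alpha_g+h,\ h(1-\alpha_g)+x\}.
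\]
If $\alpha_{j'}\le1/2$, then $\alpha_j\ge\alpha_{j'}+4h$. So $\phi_j\ge(1-x)\alpha_{j'}+h$, while $\phi_{j'}\le(1+x)\alpha_{j'}+h$. If $\alpha_{j'}>1/2$, then
\[
1-\phi_j\le(1-h)(1-\alpha_{j'})+x\le1-\phi_{j'}+2x ,
\]
and the first inequality also gives $\phi_j\ge1/4$. In both cases $\phi_j\ge(1-8x)\phi_{j'}$. Integrating over $x$, the first two terms on the right of \eqref{eq:ivt} have expectation $O(1/m)$.

\subsubsection{Step 2: Consecutive orders}

Fix $s\ge1$. Deleting the $s$-th member of $G_1$ from $o_{s-1}$ or from $o_s$ gives the same order of $K-1$ candidates. Call serial dictatorship on this order the \emph{reference run}. Let $\bar F_j$ be its number of satisfied members of $G_j$, and put $\bar F=\bar F_1+\bar F_2$. Call a candidate \emph{critical} if, in this run, she takes the last seat of the only open institution among her top $\ell$ choices. Let $J\le p$ be the number of critical candidates.

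We use the displacement chain of \cite[Section 7.1]{CKVX}. From the point where the deleted candidate is inserted, the vacant seats are those of the reference run with one seat missing. A later candidate chooses differently only if, in the reference run, she takes the last seat of the institution with the missing seat. She then takes her next open choice, and the missing seat moves there. Her satisfaction changes only if she is critical. So $F_j\in[\bar F_j-J,\bar F_j+1]$ under both $o_{s-1}$ and $o_s$. Consequently
\begin{equation}\label{eq:jump}
\frac{|Z_s-Z_{s-1}|}{W_s}\le\frac{2(J+1)}{\eta W_s},\qquad \bar F\le W_s+J .
\end{equation}
Since $J\le p$ and $W_s\ge k$, the bound $O(p/m)$ follows.

For the bound $O((\log K)/m)$ we may assume $m\ge50\log K$, so that $k\ge100\log K\ge32$. Let $S_t$ and $Q_t$ refer to the reference run, and put $\bar A=\sum_{t<K}Q_t$. The number of seats taken at $i$ has compensator $\Lambda_i=\sum_{t<K}r_i(S_t)$. Apply Lemma~\ref{lem:count} to these $p$ counts with parameters $(1,k/2)$, and to $\bar F$ with parameters $(1/2,k)$. Except with probability $2(p+1)e^{-k/2}$, every filled institution has $\Lambda_i\ge k/4$, and $\bar A\le2\bar F+2k$. The rate $r_i(S_t)$ is nondecreasing while $i$ is open. So on this event, $r_i(S_t)\ge k/(4t)$ whenever $i$ is filled at step $t$.

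Now reveal each list in two stages: first the institution $i_t$ that the candidate takes, then the rest of the list. After the first stage, she is critical with conditional probability $(Q_t-Q_{t+1})/r_{i_t}(S_t)$, which is zero unless she fills $i_t$. On the event above, the compensator of $J$ for this filtration is at most
\[
\frac4k\sum_{t<K}t\,(Q_t-Q_{t+1})\le\frac{4\bar A}k\le\frac{8\bar F}k+8 .
\]
Apply Lemma~\ref{lem:count} to $J$ with parameters $(1,3\log K)$. Outside a further event of probability $2K^{-3}$, we get $J\le16\bar F/k+16+3\log K$. Since $\bar F\le W_s+J$ and $k\ge32$,
\[
J\le32W_s/k+32+6\log K .
\]
By \eqref{eq:jump} and a union bound over $s$, the last term of \eqref{eq:ivt} is $O((\log K)/m)$, except with probability $O(K^{-2})=O(1/m)$. This proves the guarantee for $\Abal$.

\subsubsection{Step 3: The lower bound}

Let $\ell=1$ and $k_1=\dots=k_{p-1}=k$. Let $k_p$ be a multiple of $k$ so large that $K\ge4pk/\eta$. With probability $q=1/(4\eta K)$ a candidate is \emph{rare} and ranks institution $p$ first. All other candidates rank institution $1$ first.

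A group-wise stable algorithm with $\sR=1$ selects the top $K_j$ members of each $G_j$. Let $B\sim\Bin(K,q)$ be the number of rare candidates among them, and put $y=\eta B$. Then $\E y=1/4$ and $\Var y\le1/8$, so $\E[y(1-y)]\ge1/16$.

If a selected rare candidate is not at institution $p$, then by stability nobody below her in her group is there. She is thus among the last $(p-1)k$ selected members of her group. The probability that any of these $2(p-1)k$ candidates is rare is at most $2pkq\le1/8$. Outside this event, $F_1+F_2=k+B$. This number lies between $F_1/\gamma_1$ and $F_2/\gamma_2$. Since $F_1$ and $m$ are integers,
\[
d(F_1/\gamma_1,F_2/\gamma_2)\ge d(F_1,m+y)\ge\frac{y(1-y)}{m+1}.
\]
As $y(1-y)\le1/4$, we conclude that $1-\sP\ge(\frac1{16}-\frac1{32})/(m+1)$. This completes the proof of Theorem~\ref{thm:bal}. \qed

\section{Conclusion, Limitations, and Future Work}

We have determined the worst-case utility and fairness of institution-wise quotas up to absolute constants. We have also shown that merging the two rankings attains the best possible rate for the top-$\ell$ metrics taken together, among all group-wise stable algorithms.

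For the first-choice metric alone, our bounds match when $p$ is bounded. In general they differ by the factor $\min\{p,\log K\}$, which we have not been able to remove. The algorithm $\Abal$ chooses its order using the reported lists, and we do not know whether a strategy-proof, group-wise stable algorithm can attain its rate. Finally, like \cite{CKVX}, we assume that the groups share their distributions of utilities and preferences and that all institutions use one score. Rates for evaluations that differ between institutions, as in \cite{KV}, remain to be found.

\end{document}
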